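# Exact relations between the typical scale and averages in strongly coupled lattice R² gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the area distribution of minimum-neck baby universes (MINBUs) in dynamical triangulations of the sphere with an R² term. Ishikawa and Suzuki related its typical scale to its averages by postulating a Weibull curve joined to a power law. We derive the whole distribution from the lattice action, without an ansatz, in the limit of large coupling β. The typical scale is $w=0.9905\,e^{6\beta/35}$, and the Laplace transform of the distribution is an explicit algebraic function. The density grows as $B^6$ at small area $B$ and decays as $B^{-5/2}$ at large area. Its mean is $68.79\,w$, and all truncated averages are obtained exactly. We also find the exact crossover of the partition function from almost flat spheres to pure gravity. The limit is controlled by a bound on the number of triangulations that is uniform in the number of curvature defects.

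## 1. Introduction

Many distributions in nature and society follow a power law only above some scale. Most of the population usually lies below that scale, so the averages depend on how the power law breaks down. To compute them one needs the entire crossover.

Two-dimensional quantum gravity with an R² term is a simple model of such a crossover. Without this term a typical surface is fractal, and the areas of its MINBUs obey a power law [1]. The R² term flattens the surface and introduces a scale. Kawai and Nakayama [2] found the continuum partition function far above and far below that scale. Ichinose, Tsuda and Yukawa [3] studied the MINBU distribution by simulation and semiclassically.

Ishikawa and Suzuki [4], continuing Ref. [5], joined the two asymptotic forms at a Weibull scale $w_W$. Without matter their density is proportional to $B^{-2}e^{-w_W/B}$ below $w_W$ and to $B^{-5/2}$ above it. From this they obtained relations such as $\langle B\rangle\simeq1.56\,w_W$. These relations rest on an assumed shape in the region where neither asymptotic form applies.

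The closest exact work is that of Kazakov, Staudacher and Wynter [6]. They solved a different model, made of squares with specially chosen vertex weights, and found a crossover of its partition function from flat surfaces to pure gravity. The picture of a gas of curvature defects, with thin cylinders attached to the negative ones, is theirs. The disc amplitude of that model is computed in Ref. [7], and baby universes are treated in simplified models in Ref. [8]. To our knowledge, the crossover of the MINBU distribution has not been derived exactly in any R² model.

In this paper we derive it at strong coupling for the lattice action of Refs. [3,4]. Section 2 states the results. In Sec. 3 we bound and count triangulations with given defects, using the known theory of volumes of moduli spaces of flat spheres [9–12]. In Sec. 4 we sum over the number of defects. Section 5 identifies the dominant necks, and Sec. 6 gives the averages.

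## 2. Lattice R² gravity and its typical scale

Let $T$ be a simplicial triangulation of the oriented sphere by $N$ unit equilateral triangles, with vertex degrees $q_i$. Areas are measured in triangles. The weight of $T$ is

$$W(T)=\frac1{|\mathrm{Aut}\,T|}\exp\Big[-\beta\sum_i\frac{(6-q_i)^2}{q_i}\Big].\tag{1}$$

A *neck* is a cycle of three edges that does not bound a face. Its smaller side is a MINBU. As in Ref. [4], the MINBU distribution is the ensemble mean of the number of MINBUs of each area. We normalize it to total mass one.

We call $6-q$ the *charge* of a vertex. Vertices with $q\ne6$ are *defects*, and those with $q=5$ and $q=7$ are *fives* and *sevens*. The total charge is 12, so

$$W(T)=\frac{\xi^{-2}}{|\mathrm{Aut}\,T|}\prod_i\xi^{-\nu(q_i)},\qquad \xi=e^{6\beta/35},\qquad \nu(q)=\frac{35(6-q)^2}{6q}-\frac{6-q}6 .\tag{2}$$

Here $\nu(6)=0$, $\nu(5)=\nu(7)=1$, and $\nu(q)>3$ otherwise.

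The solution is encoded in the polynomial

$$\begin{aligned}\Phi(x,g)={}&\frac{x^7}{42}+\frac{137x^6}{360}+\Big(\frac{15}8+\frac g5\Big)x^5+\Big(\frac{85}{24}+\frac{25g}{12}\Big)x^4+\Big(\frac52+\frac{35g}6+\frac{g^2}2\Big)x^3\\&+\Big(\frac12+5g+\frac{11g^2}4\Big)x^2+\Big(g+3g^2+\frac{g^3}3\Big)x+\frac{g^2+g^3}2 .\end{aligned}\tag{3}$$

Put $f=\partial_x\Phi$, and let $x(g)$ be the root of $f=0$ with $x(0)=0$. Define

$$\kappa(g)=-\Phi(x(g),g)=\sum_{k\ge0}y_k\,g^{k+7}=\frac{g^7}{7!}+\frac{119\,g^8}{8!}+\cdots.\tag{4}$$

Let $g_c=0.268952$ be the first positive value of $g$ at which this root becomes double, and put $\kappa_c=\kappa(g_c)$. The typical scale is

$$w=\frac{6\sqrt{g_c}}{\pi}\,e^{6\beta/35}.\tag{5}$$

**Main result.** Restrict the total area to $aw\le N\le(a+1)w$. Let $\beta\to\infty$, and then $a\to\infty$. The distribution of the rescaled MINBU area $b=B/w$ converges weakly, together with its mean, to the distribution with density

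$$p(b)=\sum_{k\ge0}c_k\,\frac{b^{2k+6}e^{-b}}{(2k+6)!},\qquad c_k=\frac{y_k\,g_c^{k+7}}{\kappa_c}.\tag{6}$$

Equivalently,

$$\int_0^\infty e^{-\lambda b}p(b)\,db=\frac{(1+\lambda)^7}{\kappa_c}\;\kappa\Big(\frac{g_c}{(1+\lambda)^2}\Big).\tag{7}$$

We prove a stronger statement that holds at finite $N/w$. Let $\varphi$ be bounded, of bounded support and continuous almost everywhere. Let $B,B'$ be the areas to the left and right of an oriented neck. Then, as $\beta\to\infty$,

$$\xi^4\sum_TW(T)\,\varphi\Big(\frac Nw\Big)\to\int\varphi(a)Z(a)\,da,\tag{8}$$

$$\xi^4\sum_TW(T)\sum_{\text{oriented necks}}\varphi\Big(\frac Bw,\frac{B'}w\Big)\to\frac{21g_c}{\pi^2}\iint\varphi(b,b')\,Y(b)Y(b')\,db\,db'.\tag{9}$$

The two scaling functions are

$$Y(b)=\sum_{k\ge0}y_kg_c^{k+3}\frac{b^{2k+6}}{(2k+6)!},\qquad Z(a)=\sum_{k\ge0}s_kg_c^{k+5}\frac{a^{2k+9}}{(2k+9)!},\tag{10}$$

where the positive numbers $s_k$ are given by Eqs. (13) and (16). The function $Z(a)$ crosses over from $a^9$ to $a^{-7/2}e^{a}$. The constant in Eq. (5) is chosen so that this exponential rate is one.

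## 3. Counting analysis of dynamical triangulations

In this section loops and multiple edges are allowed, and $C$ denotes absolute constants. Put $\omega=e^{i\pi/3}$ and $\Lambda=\mathbb Z[\omega]$.

Let $\Sigma$ be a set of $n$ marked vertices containing all defects. Then $T\setminus\Sigma$ is flat, and its rotational holonomy defines a rank-one local system $\mathcal L$. This system is nontrivial because some vertex has $q\le5$. Hence $V=H^1(T,\Sigma;\mathcal L)$ has dimension $n-2$.

A path between marked points, with a choice of frame, defines a linear functional on $V$, its *period*. The value of this functional on the class of the flat metric is the developed *vector* of the path, an element of $\Lambda$. A *saddle connection* is a geodesic between marked points with no marked point in its interior.

### A uniform bound

Consider pairs $(T,\Sigma)$ with $N\le M$ for which the periods of paths of length at most $L$ span at least $r$ dimensions. For $L\ge1$ we show that their number is at most

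$$C^n\,L^{2r}\,\frac{M^{n-2-r}}{(n-2-r)!}.\tag{11}$$

The factorial and the absence of logarithms will justify summing over all numbers of defects. The use of Delaunay decompositions and thin cylinders follows Masur and Smillie [13].

We work in the metric completion of the universal cover of $T\setminus\Sigma$, which is a CAT(0) space. Deck transformations act freely away from the marked points. Let $\rho$ be the distance to the marked points.

Go through the saddle connections in order of length. Keep each one whose period is independent of those already kept. This gives $n-2$ *basis edges*. By straightening paths, every path shorter than a basis edge has its period in the span of strictly shorter basis edges.

Let $e=[P,Q]$ be a lift of a basis edge, with length $\ell$, midpoint $o$ and vector $X$.

*(i) An empty disc.* Any third marked point within $\ell/2$ of $o$ would be closer than $\ell$ to both $P$ and $Q$, which would make $e$ dependent. So the ball of radius $\ell/2$ about $o$ is a Euclidean disc whose closure contains no marked points except $P,Q$. Thus $e$ is a Delaunay edge, and $o$ lies on the dual Voronoi edge.

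*(ii) Disjoint neighbourhoods.* Let $[P',Q']$ be another lift of $e$, or a lift of an earlier basis edge, with midpoint $o'$ within $\ell/10$ of $o$. Its length is $2\rho(o')\in[0.8\ell,\ell]$. Orient it so that it makes an angle at most $\pi/2$ with $e$. Passing through the points at distance $\ell/4$ from the two midpoints gives

$$d(P,P'),\ d(Q,Q')\le\frac\ell2+\frac\ell{10}+\frac{\sqrt2\,\ell}4<\ell .$$

The two periods therefore differ by periods of paths shorter than $e$. This is impossible for an earlier basis edge. Let $D_e\subset T$ be the projection of the ball of radius $\ell/20$ about $o$. It follows that the sets $D_e$ are pairwise disjoint.

If the other edge is $\gamma e$ for a deck transformation $\gamma$, independence forces $\gamma$ to be a translation or a half-turn. A half-turn would fix the midpoint of $[o,o']$. So $\gamma$ is a translation, by a vector $v_\gamma$. The points $\gamma^{\pm1}P$ lie outside the disc of (i), which gives

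$$|\langle X,v_\gamma\rangle|<|v_\gamma|^2 .$$

*(iii) Choices for one vector.* Call $e$ *thin* if some $\gamma\ne1$ moves $o$ by at most $\ell/100$. If $e$ is not thin, then $\ell^2\le C\,\mathrm{area}(D_e)$. So $X$ is among the $C\,\mathrm{area}(D_e)$ shortest vectors of $\Lambda$.

If $e$ is thin, choose $\gamma$ with the smallest displacement, and write $v=v_\gamma$. Every $\gamma'$ moving $o$ by at most $\ell/10$ is a power of $\gamma$. Otherwise, take the shortest vector $v'=v_{\gamma'}-jv$ with $j\in\mathbb Z$. It satisfies $|v'|\ge|v|$, so its line makes an angle of at least $\pi/3$ with that of $v$. But by (ii) both lines are within $\arcsin(0.1)$ of the perpendicular to $X$.

The projection onto $D_e$ therefore has multiplicity at most $1+\ell/(5|v|)$, and $\ell|v|\le C\,\mathrm{area}(D_e)$. Hence $X$ is among the $C\,\mathrm{area}(D_e)$ shortest lattice vectors in the strip $|\langle X,v\rangle|<|v|^2$.

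*(iv) Recording the strip.* For thin $e$, push the segment $[o,\gamma o]$ radially away from the nearest marked points until it reaches the lifted Voronoi graph, which is a tree. Initially $\rho\ge(\ell-|v|)/2$, and $\rho$ grows at unit speed. Every point within $3|v|$ of $o$ is within $|v|/2$ of some $\gamma^je$, so $\rho\le(\ell+|v|)/2$ there. Points therefore move by at most $|v|$, and the tree path from $o$ to $\gamma o$ stays within $2|v|$ of $o$.

This path projects to a subgraph $H_e\subset D_e$. Two translates of the path can meet only if they differ by a power of $\gamma$, by (iii). So $\pi_1(H_e,o)=\langle\gamma\rangle$. The graphs $H_e$ are disjoint, and their union determines $\gamma^{\pm1}$ for every thin edge.

*(v) The code.* Record the following data:

- the Delaunay planar map, which has at most $3n-6$ edges;
- the rotations relating chosen frames on adjacent cells;
- the basis edges, the thin edges, and $r$ basis edges of length at most $L$;
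- the union of the $H_e$.

There are at most $C^n$ possibilities. These data express every Delaunay vector linearly in the basis vectors. They also express each $\pm v$ in terms of strictly shorter basis vectors.

Next record the rank of each basis vector in its list from (iii). The dependencies are acyclic, so the ranks determine all basis vectors, and hence $(T,\Sigma)$. The ranks of the $r$ recorded short edges are at most $CL^2$. The others sum to at most $CM$, because the $D_e$ are disjoint. They can be chosen in at most $(CM)^{n-2-r}/(n-2-r)!$ ways. This proves the bound (11).

We also need a criterion for independence. Suppose $r$ paths between marked points form an embedded forest, and some vertex off the forest has degree not divisible by 6. Then their periods are independent. Indeed, $\mathcal L$ is nontrivial on the connected complement of the forest and $\Sigma$. So $H^2(T,\text{forest}\cup\Sigma;\mathcal L)=0$, and restriction from $V$ to the forest is onto.

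### Triangulations with fixed defects

Triangulations with labelled defects of degrees $q_1,\dots,q_n$ are the lattice points in a moduli space of sextic differentials with orders $q_i-6$ [9,10]. Let $\zeta$ be the first Chern class of $\mathcal O(-1)$ on the incidence variety compactification of the projectivized space. Put $I(q_1,\dots,q_n)=\int\zeta^{n-3}$ and $d=n-2$.

We use the following known result ([11, Secs. 2–3], [12]). Suppose no $q_i$ is divisible by 6. Normalize Lebesgue measure on $V$ so that the Hermitian form $N$ has determinant $\pm1$. Then the set $N\le1$ in the moduli space has volume $|I|\,(\pi/6)^d/d!$. The sign of $I$ is that of $\prod_i\sin(\pi q_i/6)$.

Now let all $q_i\in\{1,5,7\}$. The numbers $1-\omega^{\pm1}$ are units of $\Lambda$, so ordinary and compactly supported cohomology of $T\setminus\Sigma$ agree over $\Lambda$. By Poincaré duality the intersection form is unimodular. Euclidean area is $i/2$ times that form, so $N$ has determinant $\pm(2/\sqrt3)^d$ in a lattice basis. Since $\Lambda$ has covolume $\sqrt3/2$, the period lattice has covolume one. Thus

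$$\#\{\text{labelled }T:\ N\le M\}\sim|I|\,\frac{(\pi M/6)^d}{d!}.\tag{12}$$

To justify this, count lattice points in the compact part where all saddle connections have length at least $\eta\sqrt M$. By (11) the remainder is $O(\eta^2M^d)$, and we let $\eta\to0$.

For fixed $L$, triangulations with a saddle connection shorter than $L$ number $O(M^{d-1})$. If $L$ is large and there is no such connection, every cycle of one or two edges lies in a disc with at most one defect. By Gauss–Bonnet such a cycle encloses charge at least 2. So when the defects are fives and sevens, Eq. (12) also holds for simplicial triangulations.

### The recursion

Write $j$ for the first degree and $S$ for the list of the others. Then

$$I(j,S)=\sum_{m\ge2}\ \sum_{S=S_1\sqcup\dots\sqcup S_m}j^{m-2}\prod_{|S_i|\ge2}\big[-b_i\,I(b_i,S_i)\big].\tag{13}$$

The sum is over unordered partitions in which every block with at least two points has charge $6+b_i>6$. This is the genus-zero form of Sauvaget's recursion [12]. We derive it to fix the normalization.

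The leading coefficient of the differential at the first point is a section of a line bundle of class $j\psi-\zeta$, where $\psi$ is the cotangent class. By [11, Secs. 3–4], the divisors on which it vanishes are indexed by the above partitions with $r\ge1$ non-singleton blocks. Each such block lies on its own outer component of the stable curve.

Near this divisor the space has equations $v_1t_1^{b_1}=\dots=v_rt_r^{b_r}$, where the $t_i$ are node parameters and $[v_1:\dots:v_r]\in\mathbb P^{r-1}$. The section is a unit times $v_1t_1^{b_1}$, so its multiplicity is $\prod b_i$. The divisor is the birational image of the projectivized sum of the tautological bundles of the outer components.

Multiply $j\psi-\zeta$ by $\sum_a\zeta^a(j\psi)^{n-4-a}$ and integrate. This gives $j^{n-3}-I$. Each divisor contributes $(-1)^{r-1}j^{m-2}\prod b_iI(b_i,S_i)$, and Eq. (13) follows.

As a check, Eq. (13) gives $I(j,5^{6+j})=1,\,56,\,1071,\,11326,\,67956$ for $j=1,\dots,5$, where exponents denote repetition. With the last value, Eq. (12) divided by $12!$ agrees with the summed leading term $809\,\sigma_9(N/2)/(2^{15}3^{13}5^2)$ of the known fullerene count [14].

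## 4. Summation of the defect gas

Define

$$\theta(z)=z-\frac gz+\sum_{j\ge1}\kappa_j(g)\,z^{-6-j},\qquad\kappa_j=-j\sum_{k\ge0}I(j,5^{k+6+j},7^k)\frac{(-g)^{k+6+j}}{(k+6+j)!\,k!}.\tag{14}$$

Multiply Eq. (13) by $j^2$, and regard its left side as minus the $m=1$ term. The exponential formula turns it into

$$[z^{-6-j}]\,e^{j\theta(z)}=0\qquad(j\ge1).\tag{15}$$

The solution is unique among series with $\kappa_j(0)=0$ and finitely many $j$ at each order in $g$. Indeed, at the lowest order where two solutions differ, the equation for the largest differing $j$ gives a contradiction.

The two series we need are

$$\kappa_1=\sum_k\frac{|I(1,5^{k+7},7^k)|}{(k+7)!\,k!}g^{k+7},\qquad F=\sum_ks_kg^{k+12},\quad s_k=\frac{|I(5^{k+12},7^k)|}{(k+12)!\,k!}.\tag{16}$$

Note that $\kappa_5=5F'$.

### Solution of the recursion

Let $u_0(z)=z+x+O(1/z)$ solve

$$u_0+\log u_0=z+\log z+\eta,\qquad\eta=x-g/z .$$

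Lagrange inversion gives the familiar expansion of the Lambert function,

$$u_0=z+\eta+\sum_{k\ge1}(-z)^{-k}S_k(\eta),\qquad S_k(\eta)=\sum_{m=1}^k\left[{k\atop k-m+1}\right]\frac{\eta^m}{m!},$$

with unsigned Stirling numbers of the first kind. Expanding about $\eta=x$ and comparing with Eq. (3), we find

$$[z^{-6}]u_0=S_6+gS_5'+\tfrac12g^2S_4''+\tfrac16g^3S_3'''=\Phi_x,\qquad-[z^{-5}]u_0=S_5+gS_4'+\tfrac12g^2S_3''=\Phi_g .$$

Since $\partial_\eta(u_0+u_0^2/2)=u_0$, it follows that $[z^{-6}](u_0+u_0^2/2)=\Phi$.

Now set $x=x(g)$. Let $z_0(u)$ be the inverse series of $u_0$, and let $\chi(u)$ be the polynomial part of $z_0(u)^6$. Integration by parts gives $[u^{-1}]z_0^6=-6f=0$. Hence

$$z=\chi(u)^{1/6},\qquad\theta=\log(u/z)+u-x\tag{17}$$

satisfy $z=z_0+O(u^{-7})$ and $\theta=z-g/z+O(z^{-7})$.

At $g=0$ we have $\chi=u^6$. So each order in $g$ of $\theta$ is a Laurent polynomial, and residues may be computed on $|u|=1$. There

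$$6\oint z^5(ze^\theta)^j\,dz=\oint(ue^{u-x})^j\,d\chi(u)=0 ,$$

because the last integrand is entire. Thus Eq. (17) solves Eq. (15).

Finally, $u=u_0+\kappa_1z^{-7}+\cdots$, and $\oint(u+u^2/2)\,d\chi=0$. Together these give $\Phi+\kappa_1=0$. Therefore $\kappa_1=\kappa$, and all $y_k$ are positive. As a check, Eq. (13) gives $I(1,5^8,7)=1-8-112=-119$, in agreement with Eq. (4).

### The critical point

On the segment $x=-r$, $g=3r/4$, with $0\le r\le0.36$, we have

$$\frac fr=-\frac14+\frac{27r}{16}-\frac{767r^2}{192}+\frac{127r^3}{32}-\frac{23r^4}{15}+\frac{r^5}6,$$

$$\frac{f_{xx}}2=\frac{15}2-\frac{235r}8+\frac{1227r^2}{32}-\frac{55r^3}3+\frac{5r^4}2\ \ge\ 7.5-29.375r+31r^2>0.94 .$$

The first polynomial has derivative at least $1.6875-7.99r+9.69r^2>0$, and it is negative at $r=0.356$. For $-0.36\le x\le0$ and $0<g\le0.27$ we also have $0<f_{xxg}/2<18.4$ and $f(0,g)>0$.

For $0<g\le0.267$, it follows that $f$ is convex in $x$ on $[-4g/3,0]$ and has exactly one root there. This root is simple, and it is $x(g)$.

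For $0.267\le g\le0.27$, we have $f_{xx}/2>0.88$ on $[-0.36,0]$. On the part with $x\le-0.35$, both $f_{xg}$ and $f_{gg}$ are positive. Substitution gives

$$\begin{aligned}f_x(-0.36,0.27)&=-0.0112\ldots,&f_x(-0.35,0.267)&=0.0028\ldots,\\ f_g(-0.36,0.267)&=0.0157\ldots,&f(-0.36,0.27)&=7.00\ldots\times10^{-5}.\end{aligned}$$

So the minimum of $f$ over $x\in[-0.36,0]$ is attained in $(-0.36,-0.35)$ and increases strictly with $g$. It is negative at $g=0.267$. It is positive at $g=0.27$, since $7\times10^{-5}-0.0113y+0.88y^2>0$ for all $y$.

Hence $x(g)$ is analytic up to a unique $g_c\in(0.267,0.27)$, where $f=f_x=0$, $f_{xx}>0$ and $f_g>0$. From now on $f_g$ and $f_{xx}$ are evaluated at this point. Solving the two polynomial equations gives the rounded values

$$x_c=-0.353655,\quad f_g=0.039932,\quad f_{xx}=2.3464,\quad\kappa_c=3.8620\times10^{-6},\quad\kappa'(g_c)=5.4414\times10^{-4}.$$

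Near $g_c$ we have $x-x_c\sim\sqrt{2f_g(g_c-g)/f_{xx}}$. Since $\kappa'=-\Phi_g$, we get $d\kappa'/dx=-f_g$ at the critical point. The leading singular term of $\kappa$ is therefore

$$\frac23f_g\sqrt{\frac{2f_g}{f_{xx}}}\;(g_c-g)^{3/2}.\tag{18}$$

By Pringsheim's theorem, $g_c$ is the radius of convergence of $\kappa$.

For $F$ we use a standard device from dispersionless hierarchies. Put $h=\log u+u-x=\log z+\theta$. The form $\partial_gh\,d\chi-\partial_g\chi\,dh$ is the same whether $\partial_g$ is taken at fixed $u$ or at fixed $z$. At fixed $u$ it is $(\text{polynomial}+\text{const}/u)\,du$. At fixed $z$ it is $-\frac65d\Pi$, where

$$\Pi=z^5+5\sum_j\kappa_j'\,z^{-j}/j .$$

So $\Pi$ is the polynomial part of $\chi(u)^{5/6}$, and every $\kappa_j'$ is a polynomial in $x$ and $g$.

At the critical point $dg/dx=0$. Thus $\theta$ is stationary in $x$, and $du/dx=u/(1+u)$ at fixed $z$. It follows that $d\Pi/dx$ at fixed $z$ is a polynomial in $u$ plus a multiple of $1/(1+u)$. The polynomial vanishes because $d\Pi/dx=O(1/z)$.

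The coefficients of $z^{-1}$ and $z^{-5}$ in $1/(1+u)$ agree with those of $1-\partial_\eta u_0$, so they are $1$ and $f_g$. Comparing them gives

$$dF''/dx=f_g\,d\kappa'/dx=-f_g^2.\tag{19}$$

So $F$ also has radius of convergence $g_c$, with a singularity of exponent $5/2$.

### Large-area behaviour

Put $g=g_c/\sigma^2$. The Laplace transforms of $Y$ and $Z$, with variable $\sigma$, are $\kappa(g)/(\sigma g^4)$ and $F(g)/g^7$. Both are analytic for $|\sigma|>1$ and in a slit neighbourhood of $\sigma=1$.

Move the inversion contour to a Hankel loop about $\sigma=1$, with the remainder in $\mathrm{Re}\,\sigma\le1-\delta$. Equations (18) and (19) then give

$$Y(b)\sim\frac{\kappa_c}{g_c^4}\,K\,b^{-5/2}e^b,\qquad Z(a)\sim\frac{2f_g}{g_c^2}\frac{Y(a)}a,\qquad K=\frac{2(g_cf_g)^{3/2}}{\kappa_c\sqrt{\pi f_{xx}}}=212.3 .\tag{20}$$

## 5. Exact form of MINBU distributions

**Closed surfaces.** By Eqs. (2) and (11), surfaces with $n$ defects and $N\le aw$ have total weight at most $\xi^{-4}C^na^{n-2}/(n-2)!$. This is summable in $n$. A defect other than a five or a seven costs a further factor $\xi^{-2}$. Dominated convergence and Eq. (12) now prove Eq. (8).

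**Discs.** Cutting along an oriented neck with a marked vertex gives an ordered pair of rooted simplicial discs with triangular boundary. Every pair of such discs, each with an interior vertex, occurs. So the sum in Eq. (9) is one third of a sum over these pairs, with no automorphism factor.

Take a disc with $m$ interior defects. Close it with one face, and mark the defects and the three boundary vertices. The boundary vertices have degree at least 3, so the interior charge is at least 3. By the forest criterion, two boundary edges have independent periods. The bound (11) with $n=m+3$ and $r=2$ gives

$$\#\{\text{discs with }B\le M\}\le C^m\frac{M^{m-1}}{(m-1)!}.\tag{21}$$

For $M=O(w)$, each side therefore has total weight $O(\xi^{-1})$, with a summable bound in $m$. Pairs with a defect on the neck, or with a defect other than a five or a seven, are smaller by at least a factor $\xi^{-1}$. We discard them and fix $m$ on each side.

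Fix a large $L$. Call a disc *spread* if every interior defect is more than $L$ edges from every other marked vertex. If a disc is not spread, a shortest offending path forms a forest with two boundary edges. The disc has at least three interior fives, so one of them lies off this forest. The bound (11) with $r=3$ shows that such discs number $O(M^{m-2})$. We discard these too.

**The neck lies in a tube.** The holonomy around the neck moves a point by at most 3. If it were a nontrivial rotation, its centre would lie within distance 3, in the flat region. This would be a fixed point of a deck transformation. So the holonomy is a translation by a vector $v$, and the neck lies in a flat cylinder.

The vector $v$ is a sum of three unit vectors. It is not a sum of fewer, since $T$ has no loops or double edges. So, up to rotation, all three steps belong to $\{1,\omega\}$, and $|v|$ is $3$ or $\sqrt7$.

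The numbers of triangles on the left at the three neck vertices are then $(3,3,3)$ or a permutation of $(2,3,4)$. These are seven rooted types. The type on the left determines the type on the right.

**The end of the tube.** Extend the cylinder into a spread disc until it meets a defect $P$. Its boundary is a single geodesic loop of length $|v|$ at $P$. A second passage through $P$ would create a loop edge.

If $P$ were a five, the angle beyond the loop would be $2\pi/3$. The parallel loops would then shrink to a point within distance 3 unless they met another defect. The remaining charge is nonzero, so they would meet one, and the disc would not be spread. Hence $P$ is a seven, and the angle beyond the loop is $4\pi/3$.

Remove the tube. In its place attach an equilateral lattice triangle of side $|v|$, with its other two sides glued together. The vertex $P$ becomes regular, and the apex becomes a vertex of degree 1. The result is a sphere $T^\circ$ with defects $(1,5^{k+7},7^k)$, where $m=2k+8$.

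For a given type, the disc is determined by $T^\circ$ and the position of $P$ in the half-cylinder of $\Lambda/v\mathbb Z$. Indeed, the apex has angle $\pi/3$, so exactly one geodesic leaves it with vector $v$ up to units. Its endpoint is $P$.

The surgery can be reversed whenever $T^\circ$ has no saddle connection shorter than $L$ and $P$ is farther than $L$ from the neck. This excludes only $O(M^{m-2})$ cases. The resulting disc is simplicial. A cycle of length at most 2 cannot wind around the tube, whose closed geodesics have length at least $\sqrt7$, and other such cycles are excluded as after Eq. (12).

**The count.** The area of the disc is $N(T^\circ)$ plus the tube area, up to $O(1)$. There are $t/2+O(1)$ positions of $P$ with tube area at most $t$. By Eq. (12), the number of spread discs of one type with $B\le M$ is asymptotic to

$$\frac12\int_0^My_k\frac{(\pi t/6)^{2k+6}}{(2k+6)!}\,dt .$$

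Multiply by the weight $\xi^{-2k-8}$ and sum over $k$, as Eq. (21) permits. Each side contributes the measure $\frac12w\,\xi^{-2}Y(b)\,db$.

There remain the seven types, the factor $1/3$, and the prefactor $\xi^{-2}$ of Eq. (2). The total constant is

$$\frac7{12}\,w^2\xi^{-6}=\frac{21g_c}{\pi^2}\,\xi^{-4},$$

which proves Eq. (9).

**Large total area.** In the window $a\le N/w\le a+1$, the limiting MINBU density is proportional to

$$Y(b)\int_a^{a+1}Y(t-b)\,\mathbf 1_{b\le t/2}\,dt .$$

By Eq. (20), $Y(t-b)/Y(t)\to e^{-b}$ as $t\to\infty$. For large $t$ and $b\le t/2$, this ratio is at most $Ce^{-b}$. The function $(1+b)Y(b)e^{-b}$ is integrable, so dominated convergence gives Eq. (6) and the convergence of the mean. This proves the main result.

## 6. Averages of MINBU distributions

The $k$-th term of Eq. (6) describes MINBUs with $k+7$ fives and $k+1$ sevens. Their mean area is $(2k+7)w$. The average over the whole distribution is therefore

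$$\langle B\rangle=\Big(\frac{2g_c\,\kappa'(g_c)}{\kappa_c}-7\Big)w=68.79\,w .\tag{22}$$

The coefficient is an algebraic number.

For a restricted range, let $\Gamma(n,\cdot)$ be the upper incomplete gamma function, and put $G_n=\Gamma(n,x_m/w)-\Gamma(n,x_M/w)$. Then

$$\langle B\rangle_{x_m\le B\le x_M}=w\,\frac{\sum_kc_k\,G_{2k+8}/(2k+6)!}{\sum_kc_k\,G_{2k+7}/(2k+6)!}.\tag{23}$$

This covers all three kinds of average considered in Ref. [4], with no condition on the cut-offs.

The two ends of the distribution are

$$p(b)\sim\frac{c_0}{720}\,b^6\quad(b\to0),\qquad p(b)\sim K\,b^{-5/2}\quad(b\to\infty).$$

Eliminating $w$ between the tail and the mean gives a relation with no free parameter:

$$\mathrm{Prob}(B>x)\sim\frac{2K}{3}\Big(\frac wx\Big)^{3/2}=0.248\,\Big(\frac{\langle B\rangle}x\Big)^{3/2}.\tag{24}$$

The scales $w$ and $w_W$ are defined differently, so the coefficients 68.79 and 1.56 should not be compared directly. The following properties do not depend on how the scale is normalized.

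| Property | Ansatz of Ref. [4] | Exact strong-coupling limit |
|---|---|---|
| Typical scale | linear in the coupling | $\propto e^{6\beta/35}$ |
| Density at small area | $B^{-2}e^{-w_W/B}$ | $B^6$ |
| $\langle B\rangle_{B\le x}/x$ at small $x$ | $1$ | $7/8$ |
| $\langle B\rangle_{B\ge x}/x$ at large $x$ | $3$ | $3$ |
| Coefficient in Eq. (24) | $0.206$ | $0.248$ |

## 7. Summary and discussion

We derived the full MINBU distribution of the lattice action (1) at strong coupling, together with its typical scale and its averages. The tail exponent $-5/2$ and the string susceptibility $-1/2$ are results of the calculation. In Ref. [4] they were inputs.

The Weibull form does not survive in this limit. Curvature on the lattice comes in units of $\pi/3$ and cannot be spread evenly, so the typical scale is set by the area per defect. This does not contradict the continuum calculation [2], where curvature is not quantized. The dominant MINBUs come in nested families along long tubes, so at fixed $N/w$ their mean number is carried by rare surfaces.

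The results concern the sphere without matter, with $\beta\to\infty$ taken before $N/w\to\infty$. We have not proved that these limits commute, and the Weibull curve may remain a good fit at moderate coupling. The application to personal income in Ref. [4] uses matter of central charge $-2$. That case is not covered here, and we make no claim about income data.

## References

[1] S. Jain and S. D. Mathur, Phys. Lett. B286 (1992) 239.

[2] H. Kawai and R. Nakayama, Phys. Lett. B306 (1993) 224.

[3] S. Ichinose, N. Tsuda and T. Yukawa, *MINBU distribution of two dimensional quantum gravity: simulation result and semiclassical analysis*, hep-th/9508059.

[4] A. Ishikawa and T. Suzuki, *Relations between a typical scale and averages in the breaking of fractal distribution*, cond-mat/0403070.

[5] M. Anazawa, A. Ishikawa, T. Suzuki and M. Tomoyose, *Fractal structure with a typical scale*, cond-mat/0307116.

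[6] V. A. Kazakov, M. Staudacher and T. Wynter, *Exact solution of discrete two-dimensional R² gravity*, hep-th/9601069.

[7] V. Kazakov and F. Levkovich-Maslyuk, *Disc partition function of 2d R² gravity from DWG matrix model*, arXiv:2110.10104.

[8] R. J. Szabo and J. F. Wheater, *Bottleneck surfaces and worldsheet geometry of higher-curvature quantum gravity*, hep-th/9910195.

[9] W. P. Thurston, *Shapes of polyhedra and triangulations of the sphere*, Geom. Topol. Monogr. 1 (1998) 511.

[10] V. Koziarz and D.-M. Nguyen, *Variation of Hodge structure and enumerating tilings of surfaces by triangles and squares*, arXiv:2007.04185.

[11] D.-M. Nguyen, *Intersection theory and volumes of moduli spaces of flat metrics on the sphere*, arXiv:2307.01728. The volume formula quoted there builds on work of M. Costantini, M. Möller and J. Zachhuber.

[12] A. Sauvaget, *Volumes of moduli spaces of flat surfaces*, arXiv:2004.03198.

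[13] H. Masur and J. Smillie, Ann. of Math. 134 (1991) 455.

[14] P. Engel, J. Goedgebeur and P. Smillie, *Exact enumeration of fullerenes*, arXiv:2304.01655.
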